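\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\hh}{\mathsf{h}}
\allowdisplaybreaks

\title[Level 2 standard modules for $A^{(2)}_{\mathrm{odd}}$]{Bases of level 2 standard modules for $A^{(2)}_{\mathrm{odd}}$ and partition conditions of Nandi}
\date{}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct explicit $Z$-monomial bases for the vacuum spaces of all level 2 standard modules of type $A^{(2)}_{2s-1}$, for every $s\ge3$. For the modules studied by Ito, we select a basis from Ito's spanning set by difference conditions that extend those of G\"ollnitz-Gordon. We also prove that Nandi's partitions index bases in type $A^{(2)}_{11}$, as expected by Ito and by Takigiku-Tsuchioka.
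\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rogers-Ramanujan type identities and affine Lie algebras}
We write $(x;q)_j=\prod_{0\le i<j}(1-xq^i)$ and $[x;q]_\infty=(x;q)_\infty(q/x;q)_\infty$. Let $\Par$ be the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_l\ge1)$, $l\ge0$, and let $|\lambda|=\sum_i\lambda_i$.

Lepowsky-Wilson \cite{LW} proved the Rogers-Ramanujan identities by finding bases, made of monomials in $Z$-operators, for the vacuum spaces $\Omega(L)$ of the level 3 standard modules $L$ of type $A^{(1)}_1$. One would like to have such bases for other standard modules.

In type $A^{(2)}_{2s-1}$, $s\ge3$, the dominant weights of level 2 are, up to the diagram automorphism, $\Lambda^{(n)}=(\delta_{0,n}+\delta_{1,n})\Lambda_0+\Lambda_n$ with $0\le n\le s$. The principal character of the vacuum space is (see \cite[\S1.2]{Ito})
\begin{equation}\label{char}
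\chi(\Lambda^{(n)})=\frac{(q^{2s+2};q^{2s+2})_\infty}{(q^2;q^2)_\infty}\,
\frac{[q^{2n};q^{2s+2}]_\infty}{[q^{n};q^{2s+2}]_\infty},
\end{equation}
where the second quotient is $1$ for $n=0$.

The cases $s=3$ and $s=4$ were studied by Kanade \cite{Kan} and Bos-Misra \cite{BM}. For odd $n$ and any $s$, Ito \cite[Theorem 1.1]{Ito} showed that $\Omega(L(\Lambda^{(n)}))$ is spanned by the vectors
\begin{equation}\label{ito}
Z_{-\lambda_1}\cdots Z_{-\lambda_l}v\qquad(\lambda\in\Par).
\end{equation}
Here $v$ is a highest weight vector, $Z_i=Z_i(\alpha_1)$ for even $i$, and $Z_i=Z_i(\alpha_s)$ for odd $i$. For $s=3,4,5$, Ito reduced \eqref{ito} to bases indexed by the partitions of G\"ollnitz-Gordon, Rogers-Ramanujan and Kanade-Russell \cite{KR}, and suggested that Nandi's partitions \cite{Nan} do the same for $s=6$. Takigiku-Tsuchioka repeat this expectation in \cite[\S4]{TT2}, where they give Andrews-Gordon type series for many of the products \eqref{char}. Wang \cite{Wan} proved conjectures of theirs on these products. To our knowledge, no explicit $Z$-monomial basis was known for $s\ge6$.

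\subsection{The main results}
Theorems \ref{MT} and \ref{GT} give bases for every $s$. Theorem \ref{NT} settles the expectation for $s=6$.

\subsubsection{Type $A^{(2)}_{\mathrm{odd}}$ level 2}
\begin{dfn}\label{adm}
Fix $s$ and $n$, and let $k\ge1$. Let $a=(a_1,\dots,a_N)$ be a sequence of even integers and $b=(b_1,\dots,b_M)$ a sequence of integers congruent to $n$ modulo 2, where $N,M\ge0$. The pair $(a,b)$ is \emph{$k$-admissible} if
\begin{enumerate}[({A}1)]
\item $a_i\ge a_{i+1}$ and $a_i-a_{i+k-1}\ge4$,
\item $b_j-b_{j+1}\ge4k-2s$ and $b_j-b_{j+2}\ge2k$.
\end{enumerate}
It is \emph{$(k,n)$-admissible} if moreover
\begin{enumerate}[({A}1)]
\setcounter{enumi}{2}
\item $a_N\ge2$, and at most $s-n$ of the $a_i$ are equal to $2$,
\item $b_M\ge n$ and $b_{M-1}\ge2k-n$.
\end{enumerate}
An inequality is imposed only when its terms exist. For $k=1$, (A1) means $N=0$.
\end{dfn}

For $\lambda\in\Par$, put $\tilde\lambda_i=\lambda_i-2\,\#\{j>i\mid\lambda_j\not\equiv\lambda_i \bmod 2\}$. For odd $n$, let $P_{s,n}$ be the set of partitions $\lambda$ with the following two properties.
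\begin{enumerate}[({P}1)]
\item If $\lambda_j$ is the first part after $\lambda_i$ of the opposite parity, then $\lambda_i-\lambda_j>2(j-i)$.
\item The subsequence $a$ of even terms and the subsequence $b$ of odd terms of $\tilde\lambda$ form a $(\lceil s/2\rceil,n)$-admissible pair.
\end{enumerate}

\begin{thm}\label{MT}
Let $s\ge3$, and let $n$ be odd with $1\le n\le s$. Then
\[
\{Z_{-\lambda_1}\cdots Z_{-\lambda_l}v\mid\lambda\in P_{s,n}\}
\]
is a basis of $\Omega(L(\Lambda^{(n)}))$. In particular, $\sum_{\lambda\in P_{s,n}}q^{|\lambda|}$ equals the product \eqref{char}.
\end{thm}

For $s=3$ we recover the G\"ollnitz-Gordon partitions. For $s=7$ and $n=1$, the product generates the partitions into parts $\equiv\pm1,\pm4,\pm6,8 \pmod{16}$. There are five of size 9, and the elements of $P_{7,1}$ of size 9 are $(9)$, $(8,1)$, $(7,2)$, $(6,3)$, $(5,2,2)$.

Theorem \ref{MT} is a case of a result that covers even $n$ as well. Define a monomial $W(a,b)$ recursively by $W(\emptyset,\emptyset)=1$ and
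\[
W(a,b)=\begin{cases}
Z_{-a_1-2M}(\alpha_1)\,W(a',b)&\text{if $N\ge1$, and $M=0$ or $a_1+2M>b_1+2N$},\\
Z_{-b_1-2N}(\alpha_s)\,W(a,b')&\text{otherwise},
\end{cases}
\]
where a prime deletes the first term. It raises the degree by $|a|+|b|+2NM$.

\begin{thm}\label{GT}
Let $s\ge3$ and $0\le n\le s$, and let $k\ge1$ satisfy $3k\le2s$ and $2k\le s+n$. The vectors $W(a,b)v$, where $(a,b)$ is $(k,n)$-admissible and $M$ is even if $n=0$, form a basis of $\Omega(L(\Lambda^{(n)}))$.
\end{thm}

The value $k=1$ is always allowed, and it gives a basis that uses only the root $\alpha_s$.

The proof studies matrix coefficients of products of $Z$-operators. After an explicit factor is removed, they become symmetric Laurent polynomials that vanish at certain configurations of roots of unity. Their leading exponents obey (A1)--(A4), and this gives spanning. A count by the Bailey lemma then gives linear independence.

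Several ideas come from work on the Virasoro minimal models $M(3,p')$. For $k=1$, our conditions have the form found by Feigin-Jimbo-Miwa \cite{FJM} and Jacob-Mathieu \cite{JM1}; see also \cite{FJMMT}. For $k=\lceil s/2\rceil$, they correspond to those of a basis proposed for $M(3,2s+2)$ by Jacob-Mathieu \cite{JM2} on the evidence of characters. The use of symmetric polynomials goes back to Feigin-Stoyanovsky \cite{FS}, and our filtration is modelled on that of \cite{FJM}. The vanishing conditions are wheel conditions in the sense of Feigin-Jimbo-Miwa-Mukhin \cite{FJMM}, with parameters at roots of unity. We use no theorem from these papers.

\subsubsection{Type $A^{(2)}_{11}$ level 2}
Let $\mathcal N$ be the set of partitions in which none of the following occurs as a block of consecutive parts:
\begin{enumerate}[({N}1)]
\item $(c+1,c)$;
\item a triple whose first and last terms differ by at most $2$;
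\item $(c+3,c+3,c)$;
\item $(c+3,c,c)$ with $c$ even;
\item $(c+4,c,c)$ or $(c,c,c-4)$ with $c$ odd;
\item a block with successive differences $(3,2,\dots,2,3,0)$, with $j\ge0$ twos.
\end{enumerate}
Let $m_i(\lambda)$ be the multiplicity of $i$ in $\lambda$, and put
\begin{align*}
\mathcal N^{(1)}&=\{\lambda\in\mathcal N\mid m_1,m_2,m_3\le1\},\qquad
\mathcal N^{(3)}=\{\lambda\in\mathcal N\mid m_1=0\},\\
\mathcal N^{(5)}&=\{\lambda\in\mathcal N\mid m_1=m_3=0,\ m_2\le1,\\
&\hspace{2.2cm}\text{no block is }(2j+3,2j,2j-2,\dots,2)\text{ with }j\ge1\}.
\end{align*}
These are Nandi's sets $\mathcal N_2$, $\mathcal N_1$, $\mathcal N_3$. Takigiku-Tsuchioka \cite{TT1} proved that $\sum_{\lambda\in\mathcal N^{(n)}}q^{|\lambda|}$ is the product \eqref{char} with $s=6$.

\begin{thm}\label{NT}
In type $A^{(2)}_{11}$, for $n=1,3,5$, the set
\[
\{Z_{-\lambda_1}\cdots Z_{-\lambda_l}v\mid\lambda\in\mathcal N^{(n)}\}
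\]
is a basis of $\Omega(L(\Lambda^{(n)}))$.
\end{thm}

The proof combines the relations obtained for $k=2$ and $k=3$. It needs no machine computation.

\subsection{Future direction}
The set $P_{6,n}$ differs from $\mathcal N^{(n)}$, although the two have the same generating function. A bijection between them would give a new proof of Nandi's identities.

\subsection*{Organization}
In \S2 we express the $Z$-operators through free fields. Theorems \ref{MT} and \ref{GT} are proved in \S3, and Theorem \ref{NT} in \S4.

\section{Preliminaries}

\subsection{The principal realization}
We follow \cite{Fi} and \cite[\S2]{Ito}. Put $p=2s-1$ and $m=2p$. Let $\omega$ be a primitive $m$-th root of unity. Then $t=-\omega$ and $\tau=t^4$ are primitive $p$-th roots of unity.

Let $\mathfrak g=\mathfrak a\oplus\bigoplus_{\alpha}\C x_\alpha$ be of type $A_{2s-1}$, with simple roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$. Let $\nu=\sigma_1\cdots\sigma_s\sigma$ be the twisted Coxeter automorphism, where the $\sigma_i$ are simple reflections and $\sigma$ is the diagram involution. It is lifted to $\mathfrak g$ with $\nu x_\alpha=x_{\nu\alpha}$. It has order $m$, and $\nu^p=-1$ on $\mathfrak a$.

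The twisted affinization $\tilde{\mathfrak g}(\nu)$ is $A^{(2)}_{2s-1}$ with its principal gradation. For $x\in\mathfrak g$, we denote by $x(i)$ the element of degree $i$ given by the component of $x$ in the $\omega^i$-eigenspace of $\nu$. The $x(i)$ with $x\in\mathfrak a$ generate the principal Heisenberg subalgebra, and $\Omega(L)$ is the subspace of $L$ killed by those with $i>0$.

We use two standard facts \cite{KKLW}, \cite[Chapter 14]{Kac}. First, the Heisenberg subalgebra contains a linear combination of the Chevalley generators $e_0,\dots,e_s$ with all coefficients nonzero, and likewise for $f_0,\dots,f_s$. Second, the level 1 modules $L(\Lambda_0)$ and $L(\Lambda_1)$ have one-dimensional vacuum spaces.

The map $-\nu$ fixes $\epsilon_{s+1}$ and permutes the other $\epsilon_i$ cyclically, with $\epsilon_s\mapsto\epsilon_1\mapsto\epsilon_{2s}\mapsto\epsilon_2$. Put $\gamma_i=(-\nu)^i\alpha_s$ for $i\in\Z/p\Z$. These form a basis of the root lattice, with
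\[
\langle\gamma_i,\gamma_j\rangle=1+\delta_{i,j},\qquad\alpha_1=\gamma_1-\gamma_3.
\]
The roots are the $\pm\gamma_i$, which form one $\nu$-orbit, and the $\gamma_i-\gamma_j$ with $i\ne j$. Each of the latter is $\nu$-conjugate to some $\gamma_{-c}-\gamma_c$ with $1\le c<s$. For $\alpha_1$ we have $c=1$.

Let $\theta$ be the involution of $\mathfrak g$ that fixes $\mathfrak a$ and the $x_{\gamma_i-\gamma_j}$ and negates the $x_{\pm\gamma_i}$. It commutes with $\nu$, so it extends to a graded involution of $\tilde{\mathfrak g}(\nu)$, which permutes the simple root spaces. As $\theta$ fixes the Heisenberg subalgebra, it fixes $e_i$ and $f_i$ whenever it fixes the vertex $i$. Since $\theta\neq1$, it induces the only nontrivial diagram automorphism, which swaps $0$ and $1$. We normalize so that $\theta e_0=e_1$ and $\theta f_0=f_1$.

\subsection{$Z$-operator}
On a module of level $K$, put
\begin{gather*}
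E^\pm(\alpha,\zeta)=\exp\Bigl(\pm\frac mK\sum_{i\ge1}\frac{\alpha(\pm i)}{i}\zeta^{\pm i}\Bigr),\\
Z(\alpha,\zeta)=\sum_iZ_i(\alpha)\zeta^i=E^-(\alpha,\zeta)\Bigl(\sum_ix_\alpha(i)\zeta^i\Bigr)E^+(\alpha,\zeta).
\end{gather*}
These operators preserve the vacuum space, and $Z(\nu\alpha,\zeta)=Z(\alpha,\omega\zeta)$. The vacuum space of a standard module is spanned by $Z$-monomials applied to a highest weight vector \cite[Theorem 7.1]{LW}.

Fix $0\le n\le s$. The level 1 weight $\Lambda^{(n)}-\Lambda_0$ is Weyl conjugate to a dominant weight, hence to $\Lambda_j$ modulo $\C\delta$ for some $j\in\{0,1\}$. We have $j\equiv n\bmod 2$, because $\Lambda_i\mapsto i\bmod2$ vanishes on the roots. If $\mu$ is an extremal weight of $L(\Lambda_j)$ and $\Lambda_0+\mu$ is dominant, then $L(\Lambda_0+\mu)$ occurs in $L(\Lambda_0)\otimes L(\Lambda_j)$, by the decomposition rule of \cite{Lit}. So we may regard
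\[
L=L(\Lambda^{(n)})\subseteq\mathcal V=L(\Lambda_0)\otimes L(\Lambda_j).
\]
We grade $\mathcal V$ so that the highest weight vector $v$ of $L$ has degree $0$ and $Z_{-i}(\alpha)$ has degree $i$.

On $L(\Lambda_0)$, the series $Z(\alpha,\zeta)$ is a constant $c_\alpha$. It is nonzero since $x_\alpha(i)$ acts nontrivially. The module $L(\Lambda_1)$ is the twist of $L(\Lambda_0)$ by $\theta$. Therefore, on $\mathcal V$,
\[
Z(\alpha,\zeta)=c_\alpha\bigl(V(\alpha,\zeta)\pm V(\alpha,-\zeta)\bigr),
\]
where the sign is $(-1)^n$ for $\alpha=\pm\gamma_i$ and $+$ for the other roots, and
\[
V(\alpha,\zeta)=E^-(-\tfrac\alpha2,\zeta)E^+(-\tfrac\alpha2,\zeta)\otimes E^-(\tfrac\alpha2,\zeta)E^+(\tfrac\alpha2,\zeta)
\]
is formed with $K=1$. The Heisenberg relations give
\[
V(\alpha,\zeta_1)V(\beta,\zeta_2)=\prod_{i\in\Z/m\Z}(1-\omega^{-i}\zeta_1/\zeta_2)^{\langle\nu^i\alpha,\beta\rangle/2}\;\no{V(\alpha,\zeta_1)V(\beta,\zeta_2)}.
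\]
Put $V(w)=V(\alpha_s,w^{-1})$. With $x=w'/w$ we obtain
\begin{equation}\label{ope}
V(w)V(w')=\Bigl(\frac{(1-x)(1-x^p)}{(1+x)(1+x^p)}\Bigr)^{1/2}\no{V(w)V(w')},\qquad\no{V(w)V(-w)}=1.
\end{equation}
Moreover $U_c(z)=\no{V(t^cz)V(-t^{-c}z)}$ equals $V(\gamma_{-c}-\gamma_c,z^{-1})$. Write $U=U_1$, and define
\[
T(z)=\sum_iT_iz^i=U(z)+U(-z),\qquad\phi(w)=\sum_i\phi_iw^i=V(w)+(-1)^nV(-w).
\]
Then $T_i$ and $\phi_i$ are nonzero multiples of $Z_{-i}(\alpha_1)$ and $Z_{-i}(\alpha_s)$. From now on we write all monomials, including $W(a,b)$, with these operators. A \emph{word} of \emph{type} $(N,M)$ is a product, in any order, of $N$ letters $T_i$ with $i$ even and $M$ letters $\phi_i$ with $i\equiv n\bmod 2$. Its \emph{length} is $N+M$.

\begin{lem}\label{hw}
We have $\phi_iv=0$ for $i<n$. There is $v'\in L$ of degree $n$ with $\phi_{-n}v'=v$.
\end{lem}

\begin{proof}
For $n=0$ we have $\phi_0v=2v$, and both claims follow. Let $n\ge1$. Then $\theta$ acts on $L$, fixing $v$. A nonzero vector $f_{i_1}\cdots f_{i_d}v$ involving $f_0$ or $f_1$ has $d\ge n$, so $\theta$ is trivial in degrees less than $n$. As $\theta\phi_iv=-\phi_iv$, the first claim follows.

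The vector $v'=(f_0-f_1)f_2\cdots f_nv$ has degree $n$ and is negated by $\theta$. Hence it is killed by every $\theta$-fixed element that lowers the degree. In particular, it lies in $\Omega(L)$. The element $e=[e_n,[\dots,[e_2,e_0-e_1]]]$ is negated by $\theta$, so it is a multiple of $x_{\alpha_s}(n)$. Now
\[
ev'=e_n\cdots e_2(e_0-e_1)v'=2e_n\cdots e_2f_2\cdots f_nv
\]
is a nonzero multiple of $v$. Since $Z_n(\alpha_s)v'=x_{\alpha_s}(n)v'$, it remains to rescale $v'$.
\end{proof}

\section{The case of $A^{(2)}_{\mathrm{odd}}$ level 2}

In this section $k\ge1$ and $3k\le2s$. A \emph{linear form} on $\mathcal V$ is understood to be supported in a single degree. A \emph{leading} monomial is the greatest one in the lexicographic order.

\subsection{Products of $Z$-operators}
Define
\begin{gather*}
A(z,z')=(z-z')^2(z+t^2z')(z+t^{-2}z'),\\
B(z,w)=(z-t^{-1}w)(z+tw),\qquad C(w,w')=(w-w')(w^p-w'^p),\\
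\Theta(z;w)=\prod_{i<j}A(z_i,z_j)\prod_{i,j}B(z_i,w_j)\prod_{i<j}C(w_i,w_j)\;\no{\prod_{i=1}^NU(z_i)\prod_{j=1}^MV(w_j)}.
\end{gather*}
Let $O_{N,M}(z;w)$ be the sum of $\Theta(\pm z_1,\dots,\pm z_N;\pm w_1,\dots,\pm w_M)$ over all choices of signs, with a factor $(-1)^n$ for each $w_j$ that is negated. Its matrix coefficients are Laurent polynomials, symmetric in the $z_i$ and in the $w_j$. After division by $\prod_jw_j^n$, they are Laurent polynomials in
\[
x_i=z_i^2,\qquad y_j=w_j^2.
\]

Let $\vartheta(x)=(1-x^2)^{1/2}$. Attach to each pair of fields an integer $d$ and a series $G(x)$ as follows.
\[
\begin{array}{c|c|c}
\text{pair}&d&G(x)\\\hline
T,T&4&\vartheta(x)^2\vartheta(t^2x)\vartheta(t^{-2}x)\\
T,\phi\ \text{ or }\ \phi,T&2&\vartheta(tx)\vartheta(t^{-1}x)\\
\phi,\phi&2s&\vartheta(x)\vartheta(x^p)
\end{array}
\]
By \eqref{ope}, multiplication by $u^dG(u'/u)$ turns the contraction factors of $U(u)U(u')$, $U(u)V(u')$, $V(u)U(u')$, $V(u)V(u')$ into $A(u,u')$, $B(u,u')$, $-B(u',u)$, $C(u,u')$. The multiplier is even in both variables. Hence, for every arrangement $Y_1(u_1),\dots,Y_l(u_l)$ of the fields $T(z_1),\dots,T(z_N),\phi(w_1),\dots,\phi(w_M)$,
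\begin{equation}\label{OY}
O_{N,M}=\pm\prod_{i<j}u_i^{d_{ij}}G_{ij}(u_j/u_i)\cdot Y_1(u_1)\cdots Y_l(u_l).
\end{equation}
The sign is $-1$ to the number of pairs in which a $\phi$ precedes a $T$.

Write $O\sim O'$ if $O$ is $O'$ times a nonzero rational function. In the next lemma, the variables that are not specialized are the same on both sides.

\begin{lem}\label{fus}
\begin{enumerate}[(a)]
\item $O_{N+2,M}|_{z_1=z_2}\sim O_{N,M}\sim O_{N,M+2}|_{w_1=w_2}$.
\item $O_{N+1,M+1}|_{z_1=z,\,w_1=t^{\pm1}z}\sim O_{N,M+1}|_{w_1=t^{\mp1}z}$.
\item For $1\le c<p$,
\[
O_{N+c,M}|_{z_i=t^{c+1-2i}z\ (1\le i\le c)}\sim O_{N,M+2}|_{w_1=t^cz,\,w_2=t^{-c}z}.
\]
Moreover $O_{0,2}(t^cz,t^{-c}z)=2(-1)^n(t^c+t^{-c})z^{2s}(U_c(z)+U_c(-z))$.
\item $O_{N,M}=0$ if $y_1^p=y_2^p=y_3^p$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix the signs of the unspecialized variables, and absorb them into the variables. Put $\tilde V(u)=V(u)\prod_iB(z_i,u)\prod_jC(u,w_j)$, with products over the unspecialized variables. We have
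\[
A(z',z)=B(z',tz)B(z',-z/t),\qquad(z^{2p}-w^{2p})B(z,w)=C(tz,w)C(-z/t,w).
\]
So, inside the normal ordered product, a specialized $w$ contributes $\tilde V(w)$, and a specialized $z$ contributes $\tilde V(tz)\tilde V(-z/t)/\prod_j(z^{2p}-w_j^{2p})$. This denominator and $\no{\tilde V(u)\tilde V(-u)}$ are nonzero polynomials in the squares of the variables. They do not depend on any sign and can be taken out of the sum.

It remains to examine the factors $A,B,C$ between two specialized variables. In each of (a)--(c), their product vanishes except for two opposite choices of signs, where it takes the same nonzero value.

In (a), the two variables must receive opposite signs, and all the $\tilde V$ cancel in pairs.

In (b), the signs must be opposite for $w_1=tz$ and equal for $w_1=z/t$. What remains is a multiple of $\tilde V(t^{\mp1}z)+(-1)^n\tilde V(-t^{\mp1}z)$.

On the left of (c), the factors $A(z_i,z_{i+1})$ force all signs to agree. The product telescopes to $\tilde V(t^cz)\tilde V(-t^{-c}z)$, or to the same expression at $-z$. On the right the two signs must be opposite, which gives the same two terms. The last formula follows from $C(t^cz,-t^{-c}z)=2(t^c+t^{-c})z^{2s}$.

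In (d), for any choice of signs, two of the three numbers $(\pm w_j)^p$ coincide. So a factor $C$ vanishes.
\end{proof}

By (c) and \eqref{OY}, every $Z_i(\gamma_{-c}-\gamma_c)$ acts on a given vector as a finite combination of words of type $(0,2)$. Thus
\begin{equation}\label{span}
\Omega(L)\text{ is spanned by the vectors }Wv,\text{ where $W$ is a word.}
\end{equation}

\subsection{Auxiliary propositions}
We begin with three facts on symmetric polynomials. Let $\ee_j$ be the elementary symmetric polynomials, and put
\[
D_k(y_1,y_2)=\prod_{c=0}^{k-1}(y_1-\tau^cy_2)(y_1-\tau^{-c}y_2).
\]

\begin{prop}\label{chain}
Let $g\neq0$ be a homogeneous symmetric Laurent polynomial in $k$ variables with $g(1,\tau,\dots,\tau^{k-1})=0$. Its leading exponent $\mu$ satisfies $\mu_1-\mu_k\ge2$.
\end{prop}

\begin{proof}
Otherwise $g$ is a multiple of some $\ee_k^i\ee_j$ with $0\le j<k$. But $\ee_j(1,\tau,\dots,\tau^{k-1})$ is a power of $\tau$ times a Gaussian binomial coefficient in $\tau$ with top entry $k$. It is nonzero because $k<p$.
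\end{proof}

A \emph{wheel} is a point $(y,\tau^{i}y,\tau^{i+j}y)$ with $y\ne0$ and $i,\,j,\,p-i-j\ge k$, or a permutation of such a point.

\begin{prop}\label{wheel}
Let $g\ne0$ be a homogeneous symmetric Laurent polynomial in three variables that vanishes on all wheels. Its leading exponent $\kappa$ satisfies $\kappa_1-\kappa_3\ge2s-3k$.
\end{prop}

\begin{proof}
Put $r=2s-3k=p+1-3k$. We may assume $r\ge1$. Let $J\subset R=\C[\ee_1,\ee_2,\ee_3]$ be the homogeneous ideal of polynomials vanishing on all wheels. We claim that the $\binom{r+1}2$ monomials $\ee_1^i\ee_2^j$ with $i+j<r$ form a basis of $R/(J,\ee_3)$.

Define $\hh_j\in R$ by
\[
H(u)=\sum_j\hh_ju^j=\prod_{i=1}^3\frac1{(uy_i;\tau)_k}.
\]
On a wheel, the denominator consists of $3k$ distinct factors of $1-y^pu^p$. So $H(u)$ is a polynomial of degree $p-3k$ divided by $1-y^pu^p$. As $r+1<p$, we get $\hh_r,\hh_{r+1}\in J$.

Now set $y_3=0$. Then $(1-\ee_1u+\ee_2u^2)H(u)=(1-\tau^k\ee_1u+\tau^{2k}\ee_2u^2)H(\tau u)$, that is,
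\[
(1-\tau^j)\hh_j=(1-\tau^{k+j-1})\ee_1\hh_{j-1}-(1-\tau^{2k+j-2})\ee_2\hh_{j-2}.
\]
For $1\le j\le r+1$, the three scalars are nonzero. Hence $\hh_j$ is a nonzero multiple of $\ee_1^j$ plus terms of lower total degree in $\ee_1,\ee_2$. By induction on $i$, the recurrence also gives $\ee_2^i\hh_{r-i}\in(\hh_r,\hh_{r+1})$ for $0\le i\le r$. Therefore our monomials span $R/(J,\ee_3)$. By the grading, they generate $R/J$ over $\C[\ee_3]$.

There are $\binom{r+1}2$ choices of $(i,j)$ in the definition of a wheel, and for each of them three choices of $y$ with $\ee_3=1$. Every unordered triple arises three times. So $R/(J,\ee_3-1)$ has dimension at least $\binom{r+1}2$, and our monomials form a basis of it. Setting $\ee_3=1$ now shows that they satisfy no nontrivial homogeneous relation over $\C[\ee_3]$ in $R/J$. Thus they form a free basis of $R/J$, and the claim follows.

The set of wheels is stable under inversion, so
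\[
g^*=(y_1y_2y_3)^{\kappa_1}g(y_1^{-1},y_2^{-1},y_3^{-1})\in J.
\]
The restriction of $g^*$ to $y_1=0$ is nonzero and has degree $\kappa_1-\kappa_3$ in each remaining variable. This number is also its total degree in $\ee_1,\ee_2$. By the claim, it is at least $r$.
\end{proof}

\begin{prop}\label{two}
Let $0\le\beta\le s$. Let $g\ne0$ be a homogeneous symmetric polynomial in $y_1,y_2$ with leading exponent $(\kappa_1,\kappa_2)$. If $D_kg$ has no monomial with both exponents less than $\beta$, then $\kappa_1\ge\beta-k$.
\end{prop}

\begin{proof}
Suppose $\kappa_1<\beta-k$. The degree $d=\kappa_1+\kappa_2+2k$ of $D_kg$ is at most $2\beta-2$, so
\[
D_kg=\sum_{\beta\le i\le\kappa_1+2k}c_i(y_1^iy_2^{d-i}+y_1^{d-i}y_2^i),
\]
with at most $k$ terms. Put $\eta_i=t^{2(2i-d)}$. Evaluation at $(t^{2c},t^{-2c})$ gives $\sum_ic_i(\eta_i^c+\eta_i^{-c})=0$ for $0\le c<k$.

For distinct indices $i,i'$ in the sum, we have $0<|i-i'|<p$ and $0<i+i'-d<\kappa_1+2k<p$. Thus $\eta_i\ne\eta_{i'}^{\pm1}$, and the numbers $\eta_i+\eta_i^{-1}$ are distinct. Since $\eta^c+\eta^{-c}$ is a polynomial of degree $c$ in $\eta+\eta^{-1}$, the Vandermonde determinant forces all $c_i=0$. This is a contradiction.
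\end{proof}

The next two propositions will give the initial conditions. By Lemma \ref{hw}, \eqref{OY} and symmetry, the series
\[
F(y_1,y_2)=(w_1w_2)^{-n}O_{0,2}(w_1,w_2)v
\]
involves only nonnegative powers of $y_1$ and $y_2$.

\begin{prop}\label{inphi}
$F$ has no term $y_1^iy_2^j$ with $i,j<s-n$.
\end{prop}

\begin{proof}
Let $\xi$ be a linear form, and let $v'$ be as in Lemma \ref{hw}. We have $\phi_iv'=0$ for $i<-n$. So by \eqref{OY}, $g=(w_1w_2w_3)^n\xi(O_{0,3}v')$ is a symmetric polynomial in $y_1,y_2,y_3$, and
\[
g(y_1,y_2,0)=(y_1y_2)^{n+s}\xi(F(y_1,y_2)).
\]
In particular, $g$ contains no pure power $y_i^d$.

Let $1\le i,j\le p$. Average Lemma \ref{fus}(d) over the $p$-th roots of unity. This shows that the coefficients of $g$ at the monomials of degree $i+j$ with exponent congruent to $(i,j,0)$ modulo $p$ add up to zero. Each of these monomials is a permutation of $y_1^iy_2^j$ or a pure power. By symmetry, $y_1^iy_2^j$ does not occur in $g$. As $p-(n+s)=s-n-1$, the assertion follows.
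\end{proof}

\begin{prop}\label{inT}
Let $\ell=s+1-n$ and assume $\ell<k$. If $W$ is a word of type $(\ell,0)$ and degree at most $2\ell$, then $Wv$ is a combination of vectors $W'v$ with $W'$ of type $(c,0)$, $c<\ell$.
\end{prop}

\begin{proof}
Let $\xi$ be a linear form of degree $2d\le2\ell$ that kills all these $W'v$. By Lemma \ref{fus}(a),(c), the symmetric polynomial $\xi(F)$ is divisible by $D_\ell$. It is homogeneous of degree $d+\ell-1<2\ell$, so it is zero. By Lemma \ref{fus}(c), $g=\xi(O_{\ell,0}v)$ vanishes at $x_i=\tau^{-i}x$ ($1\le i\le\ell$).

By Lemma \ref{fus}(a) and symmetry, $g=g_0\prod_{i<j}(x_i-x_j)^2$, where $g_0$ is homogeneous of degree $d\le\ell$. We have $T_iv=0$ for $i<0$ and $T_0v\in\C v$. So by \eqref{OY}, $g_0$ involves only positive powers of $x_\ell$, and by symmetry of every $x_i$. Hence $g_0$ is a scalar multiple of $x_1\cdots x_\ell$, and the vanishing above forces $g_0=0$. By \eqref{OY}, $\xi(Wv)=0$.
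\end{proof}

\subsection{Spanning sets}
Give a word of type $(N,M)$ the \emph{weight}
\[
4N+(2k-1)M.
\]
Thus two letters $\phi$ weigh more than $k-1$ letters $T$ and less than $k$ letters $T$.

\begin{prop}\label{main}
Let $u\in\mathcal V$ be homogeneous, and let $W$ be a word. Then $Wu$ is a combination of vectors $W(a,b)u$, where $(a,b)$ is $k$-admissible, and $W(a,b)$ has the same degree as $W$, the same parity of $M$, and weight at most that of $W$. If $u=v$, the pairs may be taken to be $(k,n)$-admissible.
\end{prop}

\begin{proof}
Let $\xi$ be a linear form with $\xi(Wu)\ne0$. Among the words with the given parity of $M$ and with $\xi(W'u)\ne0$, take one of least weight, and let $(N,M)$ be its type. By duality, it suffices to find an admissible pair of lengths $(N,M)$ with $\xi(W(a,b)u)\ne0$.

\emph{Step 1: the polynomial $P$.} The types $(N-2,M)$, $(N-1,M)$, $(N-k,M+2)$ and $(N+c,M-2)$ for $0\le c<k$ all have smaller weight. So $\xi(O_{N',M'}u)=0$ for these types. By Lemma \ref{fus}(a)--(c), $\xi(O_{N,M}u)$ vanishes on $x_i=x_j$, on $x_i=t^{\pm2}y_j$, and on $y_i=\tau^cy_j$ for $|c|<k$. By symmetry, the zeros on the diagonals are double. Therefore
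\begin{align*}
\xi(O_{N,M}u)=P(x;y)&\prod_jw_j^n\prod_{i<j}(x_i-x_j)^2\\
&\times\prod_{i,j}(x_i-t^2y_j)(x_i-t^{-2}y_j)\prod_{i<j}D_k(y_i,y_j),
\end{align*}
where $P\neq0$ is a Laurent polynomial, symmetric in the $x_i$ and in the $y_j$.

By Lemma \ref{fus}(c) with $c=k$, the left side vanishes when $k$ of the $x_i$ are $x,\tau x,\dots,\tau^{k-1}x$. By Lemma \ref{fus}(d), it vanishes when three of the $y_j$ form a wheel. The displayed factors do not vanish identically on these loci. So $P$ vanishes on both.

By \eqref{OY}, for every arrangement of the fields,
\begin{equation}\label{cor}
\xi(Y_1(u_1)\cdots Y_l(u_l)u)=\pm P(x;y)\prod_jw_j^n\prod_{i<j}u_i^{\rho_{ij}}K_{ij}(u_j/u_i).
\end{equation}
Here each $K_{ij}$ is an even power series with constant term $1$. The exponent $\rho_{ij}$ is $0$ for two fields $T$, $2$ for a mixed pair, and $4k-2s$ for two fields $\phi$. We always number the $z_i$ and the $w_j$ from left to right.

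\emph{Step 2: the greatest word.} Order the letters by their index, with $\phi_i>T_i$, and order words lexicographically. Given a monomial $x^\mu y^\kappa$, put
\[
a_i=2\mu_i,\qquad b_j=n+2\kappa_j+(4k-2s)(M-j).
\]
Given also an arrangement, we attach the following word to the monomial. Its $i$-th letter $T$ has index $a_i$ plus twice the number of later letters $\phi$. Its $j$-th letter $\phi$ has index $b_j$ plus twice the number of later letters $T$.

The nonconstant terms of the $K_{ij}$ lower a monomial in the lexicographic order of $u_1,\dots,u_l$. So by \eqref{cor}, the greatest word $W'$ of a given arrangement with $\xi(W'u)\ne0$ is the one attached to the leading monomial of $P$ for this order. Let $W_0$ be the greatest of these words over all arrangements, and let $x^\mu y^\kappa$ be the corresponding leading monomial.

\emph{Step 3: (A1) and (A2).} By the symmetry of $P$, the sequences $\mu$ and $\kappa$ are weakly decreasing. Choose some of the variables. Take the coefficient in $P$ of the powers of all other variables that occur in $x^\mu y^\kappa$, and then the homogeneous component containing the rest of $x^\mu y^\kappa$. This rest is the leading monomial of the result.

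Applying Proposition \ref{chain} to $x_i,\dots,x_{i+k-1}$ gives $\mu_i-\mu_{i+k-1}\ge2$. Applying Proposition \ref{wheel} to $y_j,y_{j+1},y_{j+2}$ gives $\kappa_j-\kappa_{j+2}\ge2s-3k$. Hence
\[
b_j-b_{j+2}\ge2(2s-3k)+2(4k-2s)=2k,
\]
and $(a,b)$ is $k$-admissible.

\emph{Step 4: $W_0=W(a,b)$.} Consider a position of $W_0$ such that letters of both kinds occur from this position on. Take an arrangement that agrees with that of $W_0$ before this position and has the other kind of field at it. Attach to the same monomial $x^\mu y^\kappa$ the word $W_1$ of this arrangement. Since $x^\mu y^\kappa$ occurs in $P$, Step 2 gives $W_1\le W_0$.

The two words agree before the position. At the position, their letters are the two candidates in the recursive definition of $W(a,b)$. So $W_0$ always has the greater candidate, which means $W_0=W(a,b)$.

\emph{Step 5: (A3) and (A4) for $u=v$.} Use \eqref{cor} with $T(z_N)$ in the last position. Since $T_iv=0$ for $i<0$ and $T_0v\in\C v$, the left side involves only positive powers of $z_N$. Hence so does $P$, and $a_N\ge2$. With $\phi(w_M)$ in the last position, Lemma \ref{hw} shows in the same way that $P$ is a polynomial in the $y_j$. Thus $b_M\ge n$.

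Let $\ell=s+1-n$. If $\ell\ge k$, the rest of (A3) follows from (A1). If $\ell<k$ and $N\ge\ell$, put $\ell$ fields $T$ in the last positions. By Proposition \ref{inT} and the minimality of the weight, the left side of \eqref{cor} has no term of total degree at most $\ell$ in the last $\ell$ variables $x_i$. Multiplication by the $K_{ij}^{-1}$ does not lower this degree, so the same holds for $P$. This proves (A3).

Finally, let $M\ge2$ and put two fields $\phi$ in the last positions. By \eqref{OY} and \eqref{cor}, $D_k(y_{M-1},y_M)P$ equals
\[
\xi\bigl(Y_1(u_1)\cdots Y_{l-2}(u_{l-2})F(y_{M-1},y_M)\bigr)
\]
times a series involving only nonnegative powers of $y_{M-1}$ and $y_M$. By Proposition \ref{inphi}, it has no term in which both these exponents are less than $s-n$. Extract a coefficient as in Step 3 and apply Proposition \ref{two}. We get $\kappa_{M-1}\ge s-n-k$, that is, $b_{M-1}\ge2k-n$.
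\end{proof}

\subsection{Generating functions}
Write $(q^2)_j=(q^2;q^2)_j$, with $1/(q^2)_j=0$ for $j<0$. For $h\in\Z$, put $\varsigma(h)=(-1)^j$ if $h=3j$ or $h=1-3j$, and $\varsigma(h)=0$ if $h\equiv2\bmod3$. Then $\varsigma(1-h)=\varsigma(h)=-\varsigma(-2-h)$. Put
\[
\alpha_h(n)=\varsigma(h)q^{nh+(s+1)h(h-1)/3}.
\]
The quintuple product identity states that
\begin{equation}\label{quin}
\frac1{(q^2)_\infty}\sum_{h\in\Z}\alpha_h(n)=\chi(\Lambda^{(n)})\qquad(1\le n\le s).
\end{equation}
For $n=0$, the same formula holds with the sum restricted to even $h$. Indeed, by $h\mapsto1-h$ this sum is $\sum_j(-1)^jq^{(s+1)j(3j-1)}$, and Euler's pentagonal number theorem applies.

For any $n\in\Z$, let $\Phi^k_M(n)=\sum_bq^{|b|}$, summed over the sequences $b$ of length $M$ with terms congruent to $n$ modulo 2 that satisfy (A2) and (A4).

\begin{lem}\label{bos}
For $2k-s\le n\le s-k+1$, we have
\[
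\Phi^k_M(n)=\sum_{h\equiv M\bmod2}\frac{\alpha_h(n)\,q^{k(M^2-h^2)/2}}{(q^2)_{(M-h)/2}(q^2)_{(M+h)/2}}.
\]
\end{lem}

\begin{proof}
For $n\ge s-k$, the condition on $b_{M-1}$ in (A4) follows from the others. So
\begin{equation}\label{shift}
\Phi^k_M(n+1)=q^M\Phi^k_M(n)\qquad(n\ge s-k).
\end{equation}
Let $M\ge1$ and $2k-s\le n\le s-k$. If $b_M\ge n+2$, subtract $1$ from all terms. If $b_M=n$, the conditions involving the end of the sequence become $b_{M-1}\ge2k-n$ and $b_{M-2}\ge2k+n$. In this case delete $b_M$ and subtract $k$ from the other terms. This gives
\begin{equation}\label{rec}
\Phi^k_M(n)=q^M\Phi^k_M(n+1)+q^{n+k(M-1)}\Phi^k_{M-1}(k-n).
\end{equation}
The interval $[2k-s,s-k]$ is nonempty and stable under $n\mapsto k-n$. So $\Phi^k_0=1$, \eqref{rec}, and \eqref{shift} at $n=s-k$ determine $\Phi^k_M(n)$ in the stated range.

Let $\Psi_M(n)$ be the asserted sum. Clearly $\Psi_0=1$. We have
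\[
\Psi_M(n)-q^M\Psi_M(n+1)=\sum_h\frac{\alpha_h(n)\,q^{k(M^2-h^2)/2}}{(q^2)_{(M-h)/2}(q^2)_{(M+h)/2-1}},
\]
and the substitution $h\mapsto1-h$ turns this into $q^{n+k(M-1)}\Psi_{M-1}(k-n)$. Next,
\[
\Psi_M(s-k+1)-q^M\Psi_M(s-k)=\sum_h\frac{\varsigma(h)\,q^{kM^2/2+((s+1)/3-k/2)h(h+2)}}{(q^2)_{(M-h)/2-1}(q^2)_{(M+h)/2}}.
\]
This vanishes, because $h\mapsto-2-h$ changes the sign of each term. Hence $\Psi_M$ satisfies the same equations as $\Phi^k_M$.
\end{proof}

\begin{prop}\label{count}
Under the hypotheses of Theorem \ref{GT}, the sum of $q^{|a|+|b|+2NM}$ over the pairs in that theorem is $\chi(\Lambda^{(n)})$.
\end{prop}

\begin{proof}
Let $\ell=s+1-n$, and let $\Gamma_k(x)=\sum_ax^Nq^{|a|}$, summed over the sequences satisfying (A1) and (A3). We have $\Gamma_1=1$. By Andrews \cite[\S7.3]{And}, for $k\ge2$,
\[
\Gamma_k(x)=\sum_{N_1\ge\dots\ge N_{k-1}\ge0}\frac{x^{N_1+\dots+N_{k-1}}\,q^{2(N_1^2+\dots+N_{k-1}^2+N_\ell+\dots+N_{k-1})}}{(q^2)_{N_1-N_2}\cdots(q^2)_{N_{k-2}-N_{k-1}}(q^2)_{N_{k-1}}},
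\]
where $N_\ell+\dots+N_{k-1}$ is zero for $\ell\ge k$. The sum to be evaluated is
\[
S_k=\sum_M\Phi^k_M(n)\Gamma_k(q^{2M}),
\]
with $M$ even if $n=0$.

Let $k\ge2$, and put $\ell'=\max(k-\ell,0)$. Subtracting $j=N_{k-1}$ from the other $N_i$ gives
\[
\Gamma_k(q^{2M})=\sum_{j\ge0}\frac{q^{2(k-1)j(j+M)+2\ell'j}}{(q^2)_j}\,\Gamma_{k-1}(q^{2M+4j}).
\]
So $S_k=S_{k-1}$ will follow from
\begin{equation}\label{bailey}
\Phi^{k-1}_{M'}(n)=\sum_{M+2j=M'}\frac{q^{2(k-1)j(j+M)+2\ell'j}}{(q^2)_j}\,\Phi^k_M(n).
\end{equation}
Suppose $n\le s-k+1$. Then $\ell'=0$, and Lemma \ref{bos} applies to both sides. Comparing the coefficients of $\alpha_h(n)$ reduces \eqref{bailey} to
\begin{equation}\label{chu}
\sum_{i\ge0}\frac{q^{2i(i+|h|)}}{(q^2)_{r-i}(q^2)_i(q^2)_{i+|h|}}=\frac1{(q^2)_r(q^2)_{r+|h|}},\qquad r=\frac{M'-|h|}2.
\end{equation}
This is the limiting case of the $q$-Chu-Vandermonde sum that underlies the Bailey lemma. If $n>s-k+1$, then $n=s-k+1+\ell'$. By \eqref{shift}, \eqref{bailey} follows from the case $n=s-k+1$ on multiplication by $q^{\ell'M'}$.

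Thus $S_k=S_1=\sum_M\Phi^1_M(n)$. Insert Lemma \ref{bos} and use the limit $r\to\infty$ of \eqref{chu}. We obtain $S_1=\sum_h\alpha_h(n)/(q^2)_\infty$, with $h$ even if $n=0$. Now apply \eqref{quin}.
\end{proof}

\subsection{Proof of the theorems}
By \eqref{span} and Proposition \ref{main}, the vectors in Theorem \ref{GT} span $\Omega(L)$. For $n=0$, we first use $\phi_0v=2v$ to make $M$ even. By Proposition \ref{count}, their number in each degree is the dimension of $\Omega(L)$ in that degree. This proves Theorem \ref{GT}.

Let $n$ be odd and $k=\lceil s/2\rceil$. Then $3k\le2s$, $2k\le s+n$ and $4k-2s\ge0$. In $W(a,b)$, the indices of two adjacent letters of the same kind differ by $a_i-a_{i+1}$ or $b_j-b_{j+1}$. For adjacent letters of different kinds, the index drops by at least $3$. So for a $(k,n)$-admissible pair, the indices form a partition $\lambda$, and $\tilde\lambda$ consists of the terms of $a$ and $b$.

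At position $i$, the rejected candidate in the definition of $W(a,b)$ has index $\lambda_j+2(j-i)$, where $\lambda_j$ is the next part of the opposite parity. Hence the rule defining $W(a,b)$ is exactly (P1), and the partitions obtained are those of $P_{s,n}$. This proves Theorem \ref{MT}.\qed

\section{The case of $A^{(2)}_{11}$ type level 2}

Let $s=6$ and let $n$ be odd. For a sequence of integers $\lambda$, let $Y(\lambda)$ be the word with indices $\lambda_1,\dots,\lambda_l$. The parity of an index determines its letter. For sequences of the same length and sum, write $\mu\unrhd\lambda$ if $\mu_1+\dots+\mu_i\ge\lambda_1+\dots+\lambda_i$ for all $i$. Write $\mu\rhd\lambda$ if also $\mu\ne\lambda$.

Let $u\in\mathcal V$ be homogeneous. In \S\ref{adj} and \S\ref{tri}, all relations hold modulo shorter words applied to $u$. We use Proposition \ref{main} for $k=2$, with weight $4N+3M$, and for $k=3$, with weight $4N+5M$.

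\subsection{Adjacent $Z$-operators}\label{adj}
\begin{lem}\label{sort}
Every $Y(\lambda)u$ is a combination of vectors $Y(\mu)u$, where $\mu\unrhd\lambda$ is weakly decreasing and has no two adjacent terms differing by $1$.
\end{lem}

\begin{proof}
Take $k=3$. A word of length 2 has weight at most $10$, and every word of weight at most $10$ has length at most 2. The words $W(a,b)$ of $3$-admissible pairs have weakly decreasing indices, with no two adjacent ones differing by $1$. So if $i<j$ or $i=j+1$, then $Y(i,j)u$ is a combination of the $Y(i+h,j-h)u$ with $h\ge1$.

Apply this repeatedly to adjacent letters. The process ends, because only finitely many $\mu\unrhd\lambda$ have $Y(\mu)u\neq0$.
\end{proof}

\begin{lem}\label{quad}
For $c\in\Z$, the vector $Y(c+1,c)u+Y(c+2,c-1)u$ is a combination of the $Y(c+1+h,c-h)u$ with $h\ge2$.
\end{lem}

\begin{proof}
Let $G$ be the series attached to a mixed pair. By Lemma \ref{fus}(b), modulo shorter words, the matrix coefficients of $O_{1,1}u$ are divisible by
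\[
(z^2-t^2w^2)(z^2-t^{-2}w^2)=z^4G(w/z)^2=w^4G(z/w)^2.
\]
Computing the quotient from \eqref{OY} in the two arrangements gives
\[
z^{-2}G(w/z)^{-1}T(z)\phi(w)u\equiv-w^{-2}G(z/w)^{-1}\phi(w)T(z)u.
\]
Write $G(x)^{-1}=\sum_hg_hx^{2h}$, so that $g_0=1$. For $i$ even and $j$ odd, we get
\[
\sum_{h\ge0}g_h\bigl(T_{i+2h}\phi_{j-2h}+\phi_{j+2+2h}T_{i-2-2h}\bigr)u\equiv0.
\]
Take $(i,j)=(c+1,c)$ for odd $c$, and $(i,j)=(c+2,c-1)$ for even $c$.
\end{proof}

\subsection{Three contiguous $Z$-operators}\label{tri}
\begin{prop}\label{three}
Let $H(\lambda)$ be the span of the $Y(\mu)u$ with $\mu\rhd\lambda$.
\begin{enumerate}[(a)]
\item Let $\lambda$ be a weakly decreasing triple with $\lambda_1-\lambda_3\le3$. If $|\lambda|$ is odd, or if all $\lambda_i$ are even, then $Y(\lambda)u\in H(\lambda)$.
\item For $c\in\Z$, the vector $Y(c+3,c,c)u-Y(c+2,c+2,c-1)u$ lies in both $H(c+3,c,c)$ and $H(c+2,c+2,c-1)$.
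\item For odd $c$, we have
\begin{align*}
Y(c+4,c,c)u&\in\C\,Y(c+3,c+3,c-2)u+H(c+4,c,c),\\
Y(c,c,c-4)u&\in\C\,Y(c+2,c-3,c-3)u+H(c,c,c-4).
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
Call a triple $\mu$ \emph{wide} if $\mu_1-\mu_3\ge4$. If $\lambda$ is a weakly decreasing triple that is not wide, and $\mu$ is wide with the same sum, then $Y(\mu)u\in H(\lambda)$. Indeed, by Lemma \ref{sort} we may assume that $\mu$ is weakly decreasing. Then $\mu_1$ and $\mu_3$ are at distance at least $4/3$ from the mean, while $\lambda_1$ and $\lambda_3$ are at distance at most $2$. By integrality, $\mu_1\ge\lambda_1$ and $\mu_3\le\lambda_3$.

(a) If $|\lambda|$ is odd, take $k=2$. The weight is at most $11$. The types with odd $M$ and weight at most $11$ are $(2,1)$, $(0,3)$ and shorter ones. A $2$-admissible word of type $(0,3)$ is wide by (A2). One of type $(2,1)$ is wide because $a_1-a_2\ge4$ and the index drops by at least $3$ between letters of different kinds.

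If all $\lambda_i$ are even, take $k=3$. The types with even $M$ and weight at most $12$ are $(3,0)$ and shorter ones. A $3$-admissible word of type $(3,0)$ is wide by (A1).

(b) Apply Lemma \ref{quad} to the first two letters of $Y(c+2,c+1,c)u$, and then to its last two letters instead. The difference of the two relations expresses the vector in (b) through wide triples.

(c) Take $k=3$. The types with odd $M$ and weight at most $15$ are $(0,3)$, $(2,1)$ and shorter ones. So $Y(c+4,c,c)u$ is a combination of $Y(\mu)u$, where $\mu$ is weakly decreasing, has no adjacent difference $1$, and satisfies $\mu_1-\mu_3\ge6$ if all its terms are odd. If $\mu_1\ge c+4$, then $\mu\rhd(c+4,c,c)$. Otherwise $\mu-(c,c,c)$ is one of
\[
(3,3,-2),\quad(3,2,-1),\quad(3,1,0),\quad(2,2,0),\quad(2,1,1),
\]
and only the first is allowed. The second formula follows from the same enumeration, with the triples reversed and negated.
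\end{proof}

\subsection{Proof of Theorem \ref{NT}}
By the identities of Takigiku-Tsuchioka \cite{TT1}, it suffices to prove that the vectors in the theorem span $\Omega(L)$. If the last term of $\lambda$ is not positive, then $Y(\lambda)v$ is zero or a multiple of a shorter word applied to $v$. So by \eqref{span}, Lemma \ref{sort} and induction on the length, we only need to consider $\lambda\in\Par$.

Put $\|\lambda\|^2=\sum_i\lambda_i^2$. For weakly decreasing $\lambda$, let $I(\lambda)$ be spanned by the shorter words applied to $v$ and by the $Y(\mu)v$, where $\mu$ is weakly decreasing, of the same length and sum as $\lambda$, and $\|\mu\|>\|\lambda\|$. The sum of squares is strictly increasing for $\rhd$ on weakly decreasing sequences. So Lemma \ref{sort} gives
\begin{equation}\label{dom}
\mu\rhd\lambda\ \Longrightarrow\ Y(\mu)v\in I(\lambda).
\end{equation}
By \eqref{dom}, when we apply a relation to a block of $\lambda$, we may discard the terms that dominate the block.

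Let $\lambda\in\Par\setminus\mathcal N^{(n)}$. We show that $Y(\lambda)v$ lies in $I(\lambda)$, or is congruent modulo $I(\lambda)$ to $Y(\mu)v$ for a lexicographically greater partition $\mu$ with $\|\mu\|=\|\lambda\|$. There are finitely many partitions of a given size, so this will finish the proof. In each case below, we assume that the earlier cases do not occur.

\emph{(N1).} Use Lemma \ref{sort} for the block $(c+1,c)$.

\emph{(N2), (N4), and (N3) with $c$ odd.} In (N2), the three terms have the same parity, since (N1) does not occur. In the other two cases the sum of the block is odd. So Proposition \ref{three}(a) applies.

\emph{(N3) with $c$ even.} Proposition \ref{three}(b) replaces $(c+3,c+3,c)$ by $(c+4,c+1,c+1)$. The preceding part, if any, is at least $c+6$. So the result is a partition. It has the same norm and is lexicographically greater.

\emph{(N5).} Use Proposition \ref{three}(c). The part after $(c+4,c,c)$ is at most $c-3$, and the part before $(c,c,c-4)$ is at least $c+3$. So the extra term in (c) leaves the whole sequence weakly decreasing. It increases the sum of squares by $6$, and hence lies in $I(\lambda)$.

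\emph{(N6).} The block is
\[
(c+2j+6,\ c+2j+3,\ c+2j+1,\ \dots,\ c+3,\ c,\ c),
\]
with $c$ odd since (N4) does not occur. The next part, if any, is at most $c-3$. For $i=0,1,\dots,j$ in turn, use Proposition \ref{three}(b) to replace
\[
(c+2i+3,\ c+2i,\ c+2i)\quad\text{by}\quad(c+2i+2,\ c+2i+2,\ c+2i-1).
\]
Every sequence obtained is weakly decreasing and has norm $\|\lambda\|$, so all error terms lie in $I(\lambda)$. The last sequence contains $(c'+4,c',c',c'-3)$ with $c'=c+2j+2$ odd. The argument for (N5) shows that its vector lies in $I(\lambda)$.

\emph{Initial conditions.} Now let $\lambda\in\mathcal N$. By (N2), a repeated part at most $3$ must stand at the end of $\lambda$.

For $n=3$, a part $1$ gives $Y(\lambda)v=0$ by Lemma \ref{hw}.

For $n=1$, the partition ends with $(1,1)$, $(2,2)$ or $(3,3)$. By Theorem \ref{GT} with $k=2$, the space $\Omega(L)$ is spanned by $Y(2)v$ in degree 2, and by $Y(4)v$ and $Y(3,1)v$ in degree 4. With $k=3$, it is spanned by $Y(6)v$, $Y(4,2)v$ and $Y(5,1)v$ in degree 6. So \eqref{dom} applies in all three cases.

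For $n=5$, if $1$ or $3$ is a part, then by (N1) the last part is $1$ or $3$. Hence $Y(\lambda)v=0$. By Theorem \ref{GT} with $k=3$, we have $Y(2,2)v\in\C\,Y(4)v$, which settles the case $m_2\ge2$.

In the remaining case, $\lambda$ ends with $\mu=(2j+3,2j,\dots,2)$. The word $Y(\mu)$ has type $(j,1)$ and degree $j(j+1)+2j+3$. Apply Proposition \ref{main} with $k=3$ and $u=v$. A $(3,5)$-admissible pair of lengths $(j,1)$ has $a_{j-i}\ge2i+2$ and $b_1\ge5$. Its degree is at least $j(j+1)+2j+5$, so it does not occur. Every other type with $M$ odd and $4N+5M\le4j+5$ has $N+M\le j$. Thus $Y(\mu)v$ is a combination of shorter words applied to $v$, and $Y(\lambda)v\in I(\lambda)$.\qed

\begin{thebibliography}{FJMMT}
\bibitem[And]{And} G.~E.~Andrews, \emph{The theory of partitions}, Addison-Wesley, 1976.
\bibitem[BM]{BM} M.~K.~Bos and K.~C.~Misra, Level two representations of $A_7^{(2)}$ and Rogers-Ramanujan identities, Comm. Algebra 22 (1994).
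\bibitem[FJM]{FJM} B.~Feigin, M.~Jimbo and T.~Miwa, Vertex operator algebra arising from the minimal series $M(3,p)$ and monomial basis, arXiv:math/0012193.
\bibitem[FJMM]{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials, arXiv:math/0209042.
\bibitem[FJMMT]{FJMMT} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin and Y.~Takeyama, Sets of rigged paths with Virasoro characters, arXiv:math/0506150.
\bibitem[FS]{FS} B.~Feigin and A.~Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.
\bibitem[Fi]{Fi} L.~Figueiredo, Calculus of principally twisted vertex operators, Mem. Amer. Math. Soc. 69 (1987).
\bibitem[Ito]{Ito} K.~Ito, Level 2 standard modules for $A^{(2)}_9$ and partition conditions of Kanade-Russell, J. Algebra 667 (2025), 746--777; arXiv:2211.03652.
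\bibitem[JM1]{JM1} P.~Jacob and P.~Mathieu, A quasi-particle description of the $M(3,p)$ models, arXiv:hep-th/0506074.
\bibitem[JM2]{JM2} P.~Jacob and P.~Mathieu, Embedding of bases: from the $M(2,2\kappa+1)$ to the $M(3,4\kappa+2-\delta)$ models, arXiv:hep-th/0511040.
\bibitem[Kac]{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem[KKLW]{KKLW} V.~G.~Kac, D.~A.~Kazhdan, J.~Lepowsky and R.~L.~Wilson, Realization of the basic representations of the Euclidean Lie algebras, Adv. Math. 42 (1981), 83--112.
\bibitem[Kan]{Kan} S.~Kanade, Structure of certain level 2 standard modules for $A_5^{(2)}$ and the G\"ollnitz-Gordon identities, Ramanujan J. 45 (2018).
\bibitem[KR]{KR} S.~Kanade and M.~C.~Russell, Staircases to analytic sum-sides for many new integer partition identities of Rogers-Ramanujan type, Electron. J. Combin. 26 (2019).
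\bibitem[LW]{LW} J.~Lepowsky and R.~L.~Wilson, The structure of standard modules I: universal algebras and the Rogers-Ramanujan identities, Invent. Math. 77 (1984), 199--290.
\bibitem[Lit]{Lit} P.~Littelmann, A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras, Invent. Math. 116 (1994), 329--346.
\bibitem[Nan]{Nan} D.~Nandi, Partition identities arising from the standard $A_2^{(2)}$-modules of level 4, Ph.D. thesis, Rutgers University, 2014.
\bibitem[TT1]{TT1} M.~Takigiku and S.~Tsuchioka, A proof of conjectured partition identities of Nandi, arXiv:1910.12461.
\bibitem[TT2]{TT2} M.~Takigiku and S.~Tsuchioka, A generalization of partition identities of G\"ollnitz-Gordon, Rogers-Ramanujan and Nandi, arXiv:2606.31821.
\bibitem[Wan]{Wan} L.~Wang, Proofs of four Takigiku-Tsuchioka conjectures on level 2 principal characters of $A_{2\ell-1}^{(2)}$, arXiv:2610.18666.
\end{thebibliography}

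\end{document}
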